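# Densest Parking of Congruent Discs in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how densely congruent discs can be parked in the plane when each of them must be able to leave. If the other discs stay in place, the maximum density is $\pi/(\sqrt3+\sqrt{15})\approx0.5605$, as conjectured in the 1960s, and the only periodic optimum consists of double rows separated by straight roads. We also find the exact maximum when the other discs may give way by a prescribed distance, when the discs must be reachable by a round vehicle of any prescribed size, and when only a prescribed fraction of the discs must be served. All these bounds follow from one linear inequality, which holds in every convex lot up to an error proportional to its perimeter. The proof compares the Delaunay triangulation with a collection of triangles whose edges are shorter, and needs no computer assistance.

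## 1 Introduction

The *parking problem* asks for the densest packing of congruent discs in which no disc is blocked, that is, in which each disc can be moved arbitrarily far while all the others stay in place. The natural candidate consists of tight double rows, separated by roads that are just wide enough for a disc to zigzag along.

The problem has two natural variants. In the first, the parked discs may *give way* by a bounded distance. In the second, no disc has to move, but each must be *accessible*: a round vehicle of a given size must be able to arrive from far away and touch it.

### 1.1 Previous Work

Without any access requirement the maximum density is $\pi/\sqrt{12}$, by Thue's theorem, and Oler [7] proved a corresponding inequality for bounded regions. The parking problem goes back to the 1960s; see [4,5]. The double rows have density approximately $0.5605$ and were conjectured to be optimal. Heppes [5] proved an upper bound of approximately $0.5652$. Accessible packings were studied further by Blind [2]; see the remark below.

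In motion planning, Ó'Dúnlaing and Yap [6] showed that a disc moving among fixed obstacles can be confined to their Voronoi diagram. Solomon and Halperin [10] let parked robots give way by retracting radially from the moving robot, and proved that the retracted robots do not collide. We use both ideas.

We also use the cotangent weights of a triangulation [9], which are non-negative in the Delaunay case [1], and the Neuberg–Pedoe inequality [8]. Following obtuse Delaunay triangles across their longest edges is a standard device in surface reconstruction [3].

### 1.2 Contribution

Throughout, the discs have diameter 1. Suppose that $n$ discs have their centers in a convex region $K$, and that $m$ of them are accessible to a vehicle of diameter $t-1\geqslant0$. We prove that

$$\frac{\sqrt3}{2}\,n+\frac{\sqrt{4t^2-1}-\sqrt3}{4}\,m\;\leqslant\;\operatorname{area}K+4t\operatorname{per}K+21t^2 .$$

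Consequently, if a fraction $f$ of the discs must be accessible, the density is at most

$$\Delta(t,f):=\frac{\pi}{2\sqrt3+f\left(\sqrt{4t^2-1}-\sqrt3\right)} .$$

This value is attained for every $t\geqslant1$ and every $0\leqslant f\leqslant1$.

If a fraction $f$ of the discs must be able to leave, and the others may give way by a distance $\delta\leqslant\frac12$, then the maximum density is $\Delta(2-2\delta,f)$. The case $\delta=0$, $f=1$ is the parking problem, and at $\delta=\frac12$ we reach the density of the hexagonal packing. Finally, we show that the double rows are the only periodic solution of the parking problem.

**Remark** Heppes's bound is the best earlier bound known to us for the parking problem. We have not been able to consult Blind's papers [2], so we cannot exclude that they contain the case $f=1$ of our density bound, for some or all vehicle sizes. We know of no earlier version of the trade-off for $f<1$ or of the inequality above. Our proofs do not rely on [2] or [5].

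## 2 Framework

### 2.1 Preliminaries and Assumptions

A *packing* is a set $X\subset\mathbb R^2$ of centers at mutual distances at least 1. Let $B_R$ be the disc of radius $R$ about the origin. The *density* of $X$ is $\limsup_{R\to\infty}|X\cap B_R|/(4R^2)$. We say that a *fraction $f$* of the centers has some property if the proportion of such centers in $X\cap B_R$ has lower limit at least $f$. An *escape path* is a continuous function $\gamma:[0,\infty)\to\mathbb R^2$ with $\|\gamma(\tau)\|\to\infty$.

**Definition 1.** *Let $t\geqslant1$. A point is* free *if its distance from every center is at least $t/2$. A center $s$ is* $t$-accessible *if some escape path consisting of free points starts at distance exactly $t/2$ from $s$.*

The free points are the admissible positions of the center of a vehicle of diameter $t-1$.

**Definition 2.** *A center $s$ is* $\delta$-mobile *if there is a continuous motion of all the centers in which their mutual distances remain at least $1$, the center $s$ follows an escape path, and every other center remains within distance $\delta$ of its initial position.*

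We write $A(a,b,c)$ for the area of a triangle with sides $a,b,c$, and set

$$\alpha:=A(1,1,1)=\frac{\sqrt3}{4},\qquad \beta:=A(1,t,t)=\frac{\sqrt{4t^2-1}}{4}.$$

### 2.2 Proof Overview

A periodic Delaunay triangulation has two triangles per center. We single out the triangles that belong to the roads, and show that there is at least one of them per accessible center. It remains to show that, in effect, a road triangle has area $\beta$ and any other triangle has area $\alpha$. This is false for individual triangles, because of obtuse angles and dead ends. We overcome the first difficulty by a global comparison of areas, and the second by charging the dead ends to the forks.

Section 2.3 reduces mobility to a static condition, and Section 2.4 describes the optimal packings. Section 3 constructs the roads, Section 4 proves the upper bounds, and Section 5 treats equality.

### 2.3 Retraction

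The following lemma uses the radial retraction of [10, Lemma 3].

**Lemma 1.** *Let $0\leqslant\delta\leqslant\frac12$. A center $s$ is $\delta$-mobile if and only if some escape path starting at $s$ keeps distance at least $1-\delta$ from all the other centers. In this case $s$ is $(2-2\delta)$-accessible.*

*Proof.* Necessity follows from the triangle inequality. For sufficiency, given a point $p$ and $\lambda\geqslant0$, send every center $x\neq s$ to $x+\lambda(x-p)/\|x-p\|$. Suppose that two centers lie at distances $a$ and $b$ from $p$ and subtend an angle $\theta$ there. The squared distance between their images is

$$(a-b)^2+2(a+\lambda)(b+\lambda)(1-\cos\theta),$$

which is non-decreasing in $\lambda$. Hence these discs never collide.

First keep $p=s$ and raise $\lambda$ from $0$ to $\delta$. Then keep $\lambda=\delta$, and let $p$, together with the disc of $s$, follow the given path. Every other center stays at distance at least $1$ from $p$, so the motion is valid.

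For the last claim, take the part of the path that follows its last visit to the circle of radius $1-\delta$ about $s$. ∎

### 2.4 Constructing Dense Packings

A *row packing* consists of horizontal rows of centers with spacing 1. Consecutive rows are shifted by $\frac12$, and the vertical distance between them is either $2\alpha$ (a *narrow gap*) or $2\beta$ (a *wide gap*). When the two kinds of gaps alternate we obtain the *double-row packing*.

**Lemma 2.** *A center $s$ in a row that borders a wide gap is $t$-accessible. If $t=2-2\delta$ with $0\leqslant\delta\leqslant\frac12$, then $s$ is also $\delta$-mobile.*

*Proof.* The gaps are tiled by triangles with sides $(1,1,1)$ and $(1,t,t)$. These are acute, so they form the Delaunay triangulation. The Voronoi edges dual to the edges of length $t$ that cross a wide gap form an unbounded polygonal line, all of whose points are free.

Assume that the wide gap is above $s$. Let $o$ be the circumcenter of the triangle formed by $s$ and the two nearest centers across the gap. Then $o$ lies on the polygonal line, vertically above $s$ and below the next row. Let $p\in[s,o]$. A center $x$ above the gap satisfies $\|p-x\|\geqslant\|o-x\|\geqslant t/2$. Any other center $x\neq s$ satisfies $\|p-x\|^2\geqslant\|p-s\|^2+1$.

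Thus the points of $[s,o]$ at distance at least $t/2$ from $s$ are free, which proves the first claim. If $t\leqslant2$, the whole segment keeps distance $t/2$ from the other centers, and Lemma 1 gives the second claim. ∎

## 3 The Road Network

In this section $X$ is a non-empty packing that is invariant under a lattice $\Lambda$ of rank two. All counts are taken modulo $\Lambda$ unless stated otherwise. Let $N$ be the number of centers, and let $M$ be the number of $t$-accessible centers.

Fix a $\Lambda$-invariant Delaunay triangulation, subdividing the cells with more than three vertices periodically. Summing angles shows that it has $2N$ triangles. The two angles opposite any edge have sum at most $\pi$. We denote the circumcenter and circumradius of a triangle $T$ by $o(T)$ and $\rho(T)$.

### 3.1 Comparing Areas

The next lemma allows us to shorten edges, even in the presence of obtuse triangles.

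**Lemma 3.** *Assign to each edge $e$, in a $\Lambda$-invariant way, a length $0<\ell(e)\leqslant|e|$. Suppose that for each triangle $T$ the three assigned lengths are the sides of a triangle $T^*$. Then*

$$\det\Lambda\geqslant\sum_T\operatorname{area}T^*.$$

*If equality holds and all the $T^*$ are acute, then $\ell(e)=|e|$ for every edge.*

*Proof.* A triangle with edges $e_i$ and opposite angles $\theta_i$ has area $\frac14\sum_i|e_i|^2\cot\theta_i$. For an edge $e$ with opposite angles $\theta,\theta'$, put $w_e:=\frac14(\cot\theta+\cot\theta')$. Since $\theta+\theta'\leqslant\pi$, we have $w_e\geqslant0$. Therefore

$$\det\Lambda=\sum_ew_e|e|^2\geqslant\sum_ew_e\ell(e)^2=\sum_T\frac14\sum_{i=1}^3\ell(e_i)^2\cot\theta_i .$$

By the Neuberg–Pedoe inequality, the term of $T$ is at least $\operatorname{area}T^*$. We recall the proof. Let $T^*$ have sides $a,b,c$, corresponding to $e_1,e_2,e_3$, and angle $\varphi$ opposite $c$. We use the law of cosines, the inequality of arithmetic and geometric means, and the identity

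$$(\cot\theta_1+\cot\theta_3)(\cot\theta_2+\cot\theta_3)=1/\sin^2\theta_3,$$

in which both factors are positive. They give

$$a^2\cot\theta_1+b^2\cot\theta_2+c^2\cot\theta_3\geqslant2ab\,\frac{1-\cos\varphi\cos\theta_3}{\sin\theta_3}\geqslant2ab\sin\varphi=4\operatorname{area}T^*.$$

Equality forces $\varphi=\theta_3$, and by symmetry it forces $T$ and $T^*$ to have the same angles. If these are all acute, then every $w_e$ is positive, and the last claim follows. ∎

### 3.2 Open Triangles

An edge is *long* if its length is at least $t$, and *short* otherwise. A short edge contains no free point. A triangle is a *core* triangle if infinitely many triangles of the plane can be reached from it by crossing only long edges.

Every triangle that meets an escape path of free points is a core triangle. Otherwise the triangles reachable from it would form a bounded region whose boundary consists of short edges, and the path could not leave this region.

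Suppose that $T$ is obtuse, and let $T'$ be its neighbor across its longest edge $e$. If $\theta$ and $\theta'$ are their angles opposite $e$, then $\theta'\leqslant\pi-\theta<\pi/2$. Hence $\rho(T')\geqslant\rho(T)$, and both circumcenters lie on the same side of $e$. The segment $[o(T),o(T')]$ is the possibly degenerate Voronoi edge dual to $e$, so its distance from $X$ is at least $\rho(T)$.

If $T'$ is obtuse too, then its longest edge is longer than $e$, and we repeat this step. There are only finitely many edge lengths, so the process stops at a non-obtuse triangle, which we call the *sink* of $T$. A non-obtuse triangle is its own sink.

**Definition 3.** *A triangle $T$ is* open *if it is a core triangle, or if $\rho(T)\geqslant t/2$ and its sink is a core triangle. An open triangle that is not a core triangle is an* ear.

An ear is obtuse, and its neighbor across its longest edge is open. This edge is short: otherwise all the edges crossed on the way to the sink would be long, and the ear would be a core triangle.

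**Lemma 4.** *Every $t$-accessible center is a vertex of an open triangle.*

*Proof.* Let $s$ be the center, and let $p$ be the starting point of its escape path. Then $p$ belongs to the Voronoi cell of $s$, which is a convex polygon. Choose a vertex $v$ of this cell with $\langle v-p,\,p-s\rangle\geqslant0$. The distance from $s$ does not decrease along $[p,v]$, so this segment is free.

We have $v=o(T)$ for some triangle $T$ with vertex $s$, and $\rho(T)\geqslant t/2$. The Voronoi edges considered above form a free path from $v$ to the circumcenter of the sink of $T$. The sink is non-obtuse, so it contains its circumcenter. It thus meets an escape path of free points, and is a core triangle. ∎

### 3.3 Exits

We give each open triangle an *exit*, which is one of its edges and leads to another open triangle. The exit of an ear is its longest edge.

For the core triangles, consider the finite multigraph whose vertices are the core triangles modulo $\Lambda$, and whose edges are the long edges between them. Every core triangle is joined by crossings of long edges to a non-trivial translate of itself. Hence each component of the multigraph has a closed walk with non-zero displacement in $\Lambda$, and therefore a simple cycle with non-zero displacement. Orient one such cycle in each component. Direct every other vertex along the first edge of a shortest path to that cycle. Lifting these choices to the plane defines the exits of the core triangles.

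By construction, no edge is the exit of both of its triangles. Following the exits from an open triangle gives its *route*. A route never repeats a triangle of the plane, since it eventually follows the lift of one of the cycles. Let $F$ be the number of open triangles.

**Lemma 5.** *Every $t$-accessible center lies opposite the exit of some open triangle. In particular, $F\geqslant M$.*

*Proof.* Follow the route of an open triangle that has the center $s$ as a vertex. As long as the exit is incident to $s$, the next triangle also has $s$ as a vertex. Only finitely many triangles are incident to $s$, so some exit is opposite $s$. Each open triangle has only one vertex opposite its exit, which gives $F\geqslant M$. ∎

### 3.4 Assigning Lengths

The *label* $j(e)\in\{1,2,\dots,\infty\}$ of an edge $e$ is one plus the number of open triangles of the plane whose routes cross $e$. An edge that is not an exit has label 1. If an open triangle has exit $e$ and remaining edges $e_1,e_2$, then

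$$j(e)=j(e_1)+j(e_2).\tag{1}$$

Put $\omega:=\arcsin(1/t)$. A label $j$ is *small* if $j\omega\leqslant\pi/2$, and *large* otherwise. Define

$$\ell_j:=\begin{cases}t\sin j\omega&\text{if $j$ is small,}\\ t&\text{if $j$ is large.}\end{cases}$$

Thus $\ell_1=1$. For a small label, $\ell_j$ is the chord spanned by $j$ consecutive unit chords in a circle of diameter $t$.

**Lemma 6.** *Every edge $e$ satisfies $|e|\geqslant\ell_{j(e)}$.*

*Proof.* The claim is clear for long edges. For a short edge put $\sigma(e):=\arcsin(|e|/t)<\pi/2$. It suffices to show that $\sigma(e)\geqslant j(e)\,\omega$, which we do by induction over the finitely many edge lengths.

If $e$ is not an exit, this is the inequality $|e|\geqslant1$. Otherwise $e$ is the longest edge of an ear $T$. Let $e_1,e_2$ be the other edges of $T$, with opposite angles $\theta_1,\theta_2$. Then $\theta_1+\theta_2<\pi/2$.

Put $\lambda:=2\rho(T)/t\geqslant1$ and $\phi(\theta):=\arcsin(\lambda\sin\theta)$. By the law of sines, $\sigma(e_i)=\phi(\theta_i)$ and $\sigma(e)=\phi(\theta_1+\theta_2)$. On $[0,\theta_1+\theta_2]$ the derivative of $\phi$ is positive, and

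$$\phi'(\theta)^2=\frac{\lambda^2(1-\sin^2\theta)}{1-\lambda^2\sin^2\theta}$$

is non-decreasing. So $\phi$ is convex with $\phi(0)=0$, and hence superadditive. We obtain $\sigma(e)\geqslant\sigma(e_1)+\sigma(e_2)$, and the claim follows from (1) and the induction hypothesis. ∎

## 4 General Analysis

To balance dead ends against forks, we attach to each label a *charge*

$$Q_j:=\begin{cases}\dfrac{t^2}{8}\,(j\sin2\omega-\sin2j\omega)-j\beta&\text{if $j$ is small,}\\[2mm]-\dfrac{\sqrt3}{4}\,t^2&\text{if $j$ is large.}\end{cases}$$

Note that $Q_1=-\beta$. For a small label, the first term is the area of the inscribed polygon bounded by the $j$ unit chords and the chord $\ell_j$.

**Proposition 1.** *For all labels $i,j$, the numbers $\ell_i,\ell_j,\ell_{i+j}$ are the sides of a triangle, and*

$$A(\ell_i,\ell_j,\ell_{i+j})\geqslant Q_{i+j}-Q_i-Q_j .$$

*If $t>1$ and $i+j$ is large, equality is possible only when one of $i,j$ is large and the other is large or equal to $1$.*

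We defer the proof, which is elementary calculus, to Appendix A.

**Theorem 1.** *Let $X$ be a $\Lambda$-periodic packing with $N$ centers per period, $M$ of which are $t$-accessible. Then*

$$\det\Lambda\geqslant2\alpha N+(\beta-\alpha)M .$$

*Proof.* Apply Lemma 3 with $\ell(e):=\ell_{j(e)}$. Its hypotheses hold by Lemma 6, equation (1) and Proposition 1. A triangle that is not open has no exit among its edges, so it contributes $A(1,1,1)=\alpha$.

Now sum the inequality of Proposition 1 over the open triangles. The charge of each exit appears once with a plus sign, in the triangle that it leaves, and once with a minus sign, in the triangle that it enters. These terms cancel. Of the $3F$ sides of open triangles, $2F$ are accounted for in this way. Each of the remaining $F$ sides has label 1 and contributes $-Q_1=\beta$. Hence

$$\det\Lambda\geqslant\alpha(2N-F)+\beta F=2\alpha N+(\beta-\alpha)F .$$

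Since $\beta\geqslant\alpha$, Lemma 5 completes the proof. ∎

Next we pass to a bounded lot, by surrounding it with a hexagonal packing.

**Theorem 2.** *Let $X$ be a packing with $n$ centers in a compact convex region $K$, and suppose that $m$ of the centers are $t$-accessible. Then*

$$2\alpha n+(\beta-\alpha)m\leqslant\operatorname{area}K+4t\operatorname{per}K+21t^2 .$$

*Proof.* Let $\Gamma$ be a hexagonal lattice with minimum distance 1, so that $\det\Gamma=2\alpha$. Put

$$k:=\lfloor\operatorname{diam}K+t\rfloor+1\leqslant\tfrac12\operatorname{per}K+2t,\qquad\Lambda:=k\Gamma .$$

Distinct $\Lambda$-translates of $K$ are more than $t$ apart. Let $L$ be a line that meets $K$ and is parallel to a shortest vector of $\Gamma$. Delete from $\Gamma$ all the points at distance less than $t$ from $(K\cup L)+\Lambda$, and add $X+\Lambda$. The result is a $\Lambda$-periodic packing $Y$.

Let $D$ be the number of deleted points per period. Their Voronoi hexagons in $\Gamma$ lie within distance $t+1\leqslant2t$ of $(K\cup L)+\Lambda$. By Steiner's formula,

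$$2\alpha D\leqslant\operatorname{area}K+2t\operatorname{per}K+4\pi t^2+4tk\leqslant\operatorname{area}K+4t\operatorname{per}K+21t^2 .$$

We claim that each $t$-accessible center of $X$ remains $t$-accessible in $Y$. Let $K'$ be the closed $t/2$-neighborhood of $K$. Every point of $K'$ is at distance at least $t/2$ from $Y\setminus X$, so we may follow the original escape path until it reaches $\partial K'$. The boundaries of the translates of $K'$ are free in $Y$, and so is the part of $L$ outside these translates. We therefore continue along $\partial K'$ to $L$, and then along $L$, going around each translate that we meet.

Theorem 1 now gives $2\alpha k^2\geqslant2\alpha(k^2-D+n)+(\beta-\alpha)m$, which yields the asserted inequality. ∎

We can now determine the optimal densities.

**Theorem 3.** *Let $0\leqslant f\leqslant1$.*

*(i) For every $t\geqslant1$, the maximum density of a packing in which a fraction $f$ of the centers is $t$-accessible equals $\Delta(t,f)$.*

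*(ii) For every $0\leqslant\delta\leqslant\frac12$, the maximum density of a packing in which a fraction $f$ of the centers is $\delta$-mobile equals $\Delta(2-2\delta,f)$.*

*In particular, the maximum density of a packing in which no disc is blocked is $\pi/(\sqrt3+\sqrt{15})$.*

*Proof.* A center that is $t$-accessible in $X$ remains so in any subset of $X$ that contains it. Apply Theorem 2 to $X\cap B_R$ and let $R\to\infty$. The density is at most

$$\frac{\pi/4}{2\alpha+f(\beta-\alpha)}=\Delta(t,f).$$

By Lemma 1, the same bound applies in (ii), with $t=2-2\delta$.

For the lower bound, take the row packing in which gap number $i\in\mathbb Z$ is wide exactly when $\lfloor(i+1)f/2\rfloor>\lfloor if/2\rfloor$. The wide gaps are evenly distributed with frequency $f/2$, and no two are consecutive. So a fraction $f$ of the rows borders a wide gap, and the area per center is $2\alpha+f(\beta-\alpha)$. Lemma 2 completes the proof of both parts. ∎

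## 5 The Case of Equality

Let $\varphi:=\arccos(1/(2t))$ be the base angle of the triangle with sides $(1,t,t)$. For the parking problem we have $t=2$ and $\cos\varphi=\frac14$, so $\varphi/\pi$ is irrational by Niven's theorem.

**Theorem 4.** *Suppose that $\varphi/\pi$ is irrational. A periodic packing of density $\Delta(t,1)$ in which every center is $t$-accessible is congruent to the double-row packing. In particular, the parking problem has a unique periodic solution.*

*Proof.* The assumption implies that $t>1$. Equality must hold throughout the proof of Theorem 1. Hence $F=N$, and Proposition 1 is an equality for every open triangle.

An exit has label at least 2, and by (1) the finite labels increase strictly along a route. If some exit had a small label, then Proposition 1 would be strict at the triangle where the labels along that route first become large. So every exit has a large label.

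By the equality condition, every open triangle is then entered through at least one exit. There are $F$ exits in total, so each is entered through exactly one. By Lemma 3, the open triangles have sides exactly $(1,t,t)$, and all the other triangles have sides exactly $(1,1,1)$.

Since $F=N$, Lemma 5 shows that each center $s$ is opposite exactly one exit of a triangle incident to it, when exits are taken in the direction of the routes. The open triangles at $s$ therefore form a single fan, consisting of consecutive triangles of a route. The first and last triangles of the fan have angle $\varphi$ at $s$, and the $c\geqslant0$ intermediate ones have angle $\pi-2\varphi$. If $a$ equilateral triangles meet at $s$, then

$$2\varphi+c(\pi-2\varphi)+a\pi/3=2\pi .$$

As $\varphi/\pi$ is irrational, we get $c=1$ and $a=3$.

Thus at every center a straight line separates three open triangles from three equilateral ones. These lines continue from center to center. They form parallel rows, with wide and narrow gaps alternating. ∎

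## 6 Conclusions and Further Research

Theorem 3 gives the exact price of access for every vehicle size and every amount of giving way. The price is linear: asymptotically, each accessible disc requires $\beta-\alpha$ more area than a disc of the hexagonal packing, and this cannot be reduced by branching roads or dead ends.

We have not optimized the boundary terms of Theorem 2, and it would be interesting to find sharp ones, as in Oler's inequality. Another open direction is to let a disc leave after at most $k$ other discs have been removed.

Lemma 1 holds with the same proof in every dimension. Our area comparison, however, is planar, and we do not know the maximum parking density for balls in $\mathbb R^3$.

## A Proof of Proposition 1

We begin with two auxiliary functions. For $x,y\in[0,\pi/2]$ with $x+y\geqslant\pi/2$, the numbers $\sin x,\sin y,1$ are the sides of a triangle, which is non-degenerate if $x,y>0$. Put

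$$E(x,y):=A(\sin x,\sin y,1)-\frac{\sin2x+\sin2y}{8}.$$

When $x+y=\pi/2$ the triangle is right-angled or degenerate, and $E=0$.

For $\pi/2-y<x<\pi/2$, let $\theta$ be the angle opposite the side $\sin x$. It is acute, and the law of sines gives $\sin\theta\leqslant\sin x$, so $\theta\leqslant x$. The derivative of the area of a triangle with respect to a side $a$ with opposite angle $\theta$ is $\frac a2\cot\theta$. Therefore

$$\frac{\partial E}{\partial x}=\frac{\sin x\cos x}{2}\cot\theta-\frac{\cos2x}{4}\geqslant\frac{\cos^2x}{2}-\frac{\cos2x}{4}=\frac14 .\tag{2}$$

Integrating gives

$$E(x,y)\geqslant\frac14\left(x+y-\frac\pi2\right).\tag{3}$$

The second function is

$$g(x):=E(x,\pi/2)=\frac{\sin x}{4}\left(\sqrt{3+\cos^2x}-\cos x\right).$$

With $c:=\cos x$ and $w:=\sqrt{3+c^2}$, we have $4g'(x)=2c(1+c^2)/w+1-2c^2$. The derivative of this expression with respect to $c$ is

$$\frac{2(1+3c^2)}{w}-4c-\frac{2c^2(1+c^2)}{w^3}.$$

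It is negative for $\frac15\leqslant c^2\leqslant1$, because $(1+3c^2)^2-4c^2w^2=(5c^2-1)(c^2-1)\leqslant0$ there. Hence $g$ is strictly convex on $[0,x_0]$, where $x_0:=\arctan2\in(\pi/4,\,1.11)$. We also have $g(0)=0$ and $g(x_0)=\frac3{10}$.

Put $\kappa:=g(\omega)/\omega$. Since $g(\omega)=\beta/t^2-\frac18\sin2\omega$, every small label satisfies

$$\frac{Q_j}{t^2}=-\kappa\,j\omega-\frac{\sin2j\omega}{8}.$$

If $\omega\leqslant\pi/4$, convexity gives

$$\kappa\leqslant\frac{g(\pi/4)}{\pi/4}=\frac{\sqrt7-1}{2\pi}<0.262 .\tag{4}$$

Write $x:=i\omega$ and $y:=j\omega$. By symmetry there are five cases.

(i) *Assume $i+j$ is small.* The lengths $t\sin x$, $t\sin y$, $t\sin(x+y)$ are the sides of a triangle inscribed in a circle of diameter $t$. Its area is $\frac{t^2}{8}(\sin2x+\sin2y-\sin(2x+2y))$, which equals $Q_{i+j}-Q_i-Q_j$.

(ii) *Assume $i$ and $j$ are large.* All three lengths equal $t$, and both sides of the inequality equal $\frac{\sqrt3}{4}t^2$.

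(iii) *Assume $i$ is small and $j$ is large.* The lengths are $t\sin x,t,t$, and the inequality reads $g(x)\geqslant\kappa x$. For $i=1$ this is an equality. Let $i\geqslant2$, so that $\omega\leqslant\pi/4$. If $x\leqslant x_0$, strict convexity gives $g(x)>\kappa x$. If $x_0<x\leqslant\pi/2$, then (2) and (4) give

$$g(x)-\kappa x\geqslant\frac3{10}-\frac{x_0}{4}-0.012\,x>0.0225-0.019>0 .$$

(iv) *Assume $i$ and $j$ are small, $i+j$ is large, and $\omega\leqslant\pi/4$.* The lengths are $t\sin x,t\sin y,t$, and the inequality reads $E(x,y)\geqslant\kappa(x+y)-\frac{\sqrt3}{4}$. By (3), (4) and $x+y\leqslant\pi$,

$$E(x,y)-\kappa(x+y)+\frac{\sqrt3}{4}\geqslant\frac{\sqrt3}{4}-\frac\pi8-0.012\,\pi>0.040-0.038>0 .$$

(v) *Assume $i$ and $j$ are small, $i+j$ is large, and $\omega>\pi/4$.* Then $i=j=1$, the lengths are $1,1,t$, and $u:=t^2$ lies in $[1,2)$. The inequality reads

$$\sqrt{u(4-u)}+\sqrt3\,u\geqslant2\sqrt{4u-1}.$$

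After squaring, it becomes $\sqrt3\,u\sqrt{u(4-u)}\geqslant6u-u^2-2$. This holds because

$$3u^3(4-u)-(6u-u^2-2)^2=4(u-1)^2(4u-u^2-1)\geqslant0,$$

and it is strict for $u>1$.

The cases in which $i+j$ is large also establish the statement about equality. ∎
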